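\documentclass{amsart}

\usepackage{amssymb, enumerate}

\newcommand \la{\lambda}
\newcommand \bc{\mathbb{C}}
\newcommand \br{\mathbb{R}}
\newcommand \bbf{\mathbb{F}}
\newcommand \ba{\mathbb{A}}
\newcommand \bp{\mathbb{P}}
\newcommand \Rn{\mathbb{R}^n}
\newcommand \Cn{\mathbb{C}^n}
\newcommand \Fn{\mathbb{F}^n}
\newcommand \act{\mathcal{R}}
\newcommand \cQ{\mathcal{Q}}
\def\<{\langle}
\def\>{\rangle}
\newcommand \ip {\<\cdot,\cdot\>}
\newcommand \ve {\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[The duality principle in arbitrary signature]{The duality principle and the Osserman condition in arbitrary signature}
\author{Claude}
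\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for algebraic curvature tensors in signature $(p,q)$, $p \le q$, the Raki\'c duality principle implies the Osserman condition precisely when $p \le 1$, and that the opposite implication holds precisely when $p \le 1$ or $p=q=2$. For $p \ge 1$, duality allows at most $2p-2$ non-constant eigenvalues of the Jacobi operator, and this bound is attained in every signature. Over $\bc$, duality implies the Osserman condition in dimension $5$, but in no even dimension $n \ge 4$. A duality principle for Jordan chains is shown to be equivalent to the Osserman condition with no further assumptions.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

We work on the space $\Fn$, where $\bbf=\br$ or $\bbf=\bc$, equipped with a non-degenerate symmetric bilinear form $\ip$. We write $\|X\|^2=\<X,X\>$ and call $X$ \emph{null} when this number is zero. For $\bbf=\br$, signature $(p,q)$ means $p$ negative and $q$ positive squares. The overall sign of $\ip$ plays no role, so we always take $p \le q$. Real tensors are extended to $\Cn$ by linearity whenever this is convenient.

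By an \emph{algebraic curvature tensor} we mean a trilinear map $(X,Y,Z) \mapsto \act(X,Y)Z$ with values in $\Fn$ which is skew-symmetric in $X,Y$ and satisfies
\begin{gather*}
\act(X,Y)Z+\act(Y,Z)X+\act(Z,X)Y=0, \\
\<\act(X,Y)Z,T\>=\<\act(Z,T)X,Y\>.
\end{gather*}
The basic example is the tensor $\act^1(X,Y)Z=\<Y,Z\>X-\<X,Z\>Y$ of constant curvature one. The \emph{Jacobi operators} of $\act$ are the self-adjoint operators $\act_X\colon Y \mapsto \act(Y,X)X$. We regard $\chi_X(t)=\det(t-\act_X)$ as a complex polynomial in $t$ and the coordinates of $X$, and normalise its factors to be monic in $t$.

\begin{definition}\label{d:oss}
An irreducible factor of $\chi$ is \emph{fixed} if it equals $t-c\|X\|^2$ for some $c \in \bc$, and is \emph{variable} otherwise. The sum of the degrees in $t$ of the distinct variable factors is denoted $\nu(\act)$. The tensor $\act$ is \emph{Osserman} if $\nu(\act)=0$.
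\end{definition}

Thus $\nu(\act)$ is the number of distinct eigenvalues of $\|X\|^{-2}\act_X$ which are non-constant near a general point $X$. A tensor is \emph{Jordan-Osserman} if the Jordan form of $\|X\|^{-2}\act_X$ is the same for all non-null $X$. It is \emph{semisimple} if $\act_X$ is diagonalisable over $\bbf$ for all $X$ in some nonempty open set. The Osserman condition originates in a conjectural characterisation of two-point homogeneous spaces \cite{O}; the books \cite{GKV, Gil} give an account of the subject.

\begin{definition}\label{d:dua}
The tensor $\act$ satisfies the \emph{duality principle} if, whenever $X \in \Fn$ is non-null and $Y \in \Fn$ is an eigenvector of $\act_X$, the vector $\act_YX$ is a multiple of $X$. It satisfies the \emph{total duality principle} if the same is true for all $X \ne 0$.
\end{definition}

In the Riemannian signature, Osserman tensors satisfy the duality principle by a theorem of Raki\'c \cite{R}, and the converse was obtained in \cite{BM} for $n \le 4$ and in \cite{NR1} in general. The indefinite theory begins with \cite{AR1, AR2}; in particular, four-dimensional real Osserman tensors satisfy the duality principle \cite{AR1, A}. The most general positive results are due to Nikolayevsky and Raki\'c \cite[Theorems~1 and~2]{NR2}:
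\begin{quote}
\emph{Over $\br$ and over $\bc$, the Jordan-Osserman condition implies the duality principle, and for semisimple tensors the duality principle is equivalent to the Osserman condition.}
\end{quote}
Andreji\'c and Luki\'c \cite{AL} later found that the Osserman condition alone does not imply duality, using a construction which requires $p \ge 4$. For the opposite implication we know of no counterexample in the literature; partial results are surveyed in \cite{AL, L}.

Our first theorem decides both implications in every signature.

\begin{theorem}\label{t:sign}
Let $\ip$ be an inner product of signature $(p,q)$, $p \le q$, on $\Rn$.
\begin{enumerate}[\rm (a)]
\item The duality principle implies the Osserman condition for all algebraic curvature tensors on $(\Rn,\ip)$ if and only if $p \le 1$.
\item The Osserman condition implies the duality principle for all algebraic curvature tensors on $(\Rn,\ip)$ if and only if $p \le 1$ or $p=q=2$.
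\end{enumerate}
\end{theorem}

The ``if'' parts follow from the results just quoted; what is new is that there are no other cases. The usual variations of Definition~\ref{d:dua} do not restore the equivalence. For $p \ge 2$ and $n \ge 5$ there are counterexamples in (a) which are Ricci-flat and satisfy the total duality principle, while in (b) duality already fails for a pair of orthogonal non-null vectors. In every signature $(m,m)$, $m \ge 2$, there is a counterexample in (a) whose Jacobi operators have only real eigenvalues.

Nevertheless, duality restricts the spectrum in every signature, and the restriction can be measured exactly. Note that the bound below does not depend on $q$.

\begin{theorem}\label{t:bound}
Let $1 \le p \le q$. If an algebraic curvature tensor $\act$ in signature $(p,q)$ satisfies the duality principle, then $\nu(\act) \le 2p-2$. For every such $(p,q)$, equality is attained by some tensor satisfying the duality principle.
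\end{theorem}

Recall that $\act$ is \emph{$k$-stein} if $\tr \act_X^j$ is a constant multiple of $\|X\|^{2j}$ for $1 \le j \le k$.

\begin{corollary*}
In signature $(p,q)$, $2 \le p \le q$, a $(2p-2)$-stein algebraic curvature tensor satisfying the duality principle is Osserman.
\end{corollary*}

Over $\bc$, the answer to the first question is not monotone in the dimension.

\begin{theorem}\label{t:complex}
For algebraic curvature tensors on $(\Cn,\ip)$ the following holds.
\begin{enumerate}[\rm (a)]
\item The duality principle implies the Osserman condition when $n \le 3$ and when $n=5$. This implication fails for every even $n \ge 4$.
\item The Osserman condition implies the duality principle if and only if $n \le 4$.
\end{enumerate}
\end{theorem}

The one case which we leave undecided is (a) in odd complex dimension $n \ge 7$.

Finally, the semisimplicity assumption in \cite{NR2} can be dropped altogether if duality is imposed on Jordan chains, and only at general points. A \emph{Jordan chain} of $\act_X$ with eigenvalue $\mu \in \bc$ is a sequence $\mathbf{Y}=(Y_1,\dots,Y_k)$ of nonzero vectors of $\Cn$ with $(\act_X-\mu)Y_j=Y_{j-1}$, where $Y_0=0$. Define its Jacobi operator by
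\[
\act_{\mathbf{Y}}Z=\sum\nolimits_{j=1}^k \act(Z,Y_j)Y_{k+1-j}.
\]
For $k=1$ this is the Jacobi operator of the eigenvector $Y_1$.

\begin{theorem}\label{t:chain}
An algebraic curvature tensor $\act$ on $(\Fn,\ip)$ is Osserman if and only if there is a nonempty open set $U \subset \Fn$ such that each $X \in U$ is an eigenvector of $\act_{\mathbf{Y}}$ for all Jordan chains $\mathbf{Y}$ of $\act_X$. In that case $U$ can be chosen dense.
\end{theorem}

\section{Proofs of the Theorems}
\label{s:proofs}

Let $\act_{X,T}Y=\frac12(\act(Y,X)T+\act(Y,T)X)$ be the polarised Jacobi operator. Polarising the identities $\<\act_XY,Y\>=\<\act_YX,X\>$ and $\act_YY=0$ gives
\begin{equation}\label{eq:pol}
\<\act_{X,T}Y,Z\>=\<\act_{Y,Z}X,T\>, \qquad 2\act_{X,Y}Y=-\act_YX .
\end{equation}
In particular,
\begin{equation}\label{eq:ker}
\act_XY=0 \quad \Longrightarrow \quad \act_{Y+aX}X=\act_YX \quad \text{for all } a \in \bbf.
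\end{equation}
By \eqref{eq:pol}, the duality principle says that for non-null $X$, the equation $\act_XY=\la\|X\|^2Y$ implies $\act_YX=\la\|Y\|^2X$. It suffices to check this for $Y \perp X$: orthogonality is automatic if $\la \ne 0$, and for $\la=0$ we use \eqref{eq:ker}. Consequently, adding a multiple of $\act^1$ preserves the duality principle. It clearly preserves the Osserman condition as well. We will also use the fact that the generalised eigenspaces of a self-adjoint operator are mutually orthogonal and non-degenerate.

We need a variant of the genericity notion of \cite{NR2}. There is a nonempty Zariski open set of non-null vectors in $\Cn$, whose elements we call \emph{generic}, on which
\begin{enumerate}[(i)]
\item the product of the distinct irreducible factors of $\chi$ has simple roots, so that the eigenvalues of $\act_X$ are locally holomorphic functions $\mu(X)$;
\item the ranks of the operators $(\act_X-\mu(X))^k$ are locally constant;
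\item if $\mu$ is a root of a variable factor, then $d\mu$ at $X$ does not vanish identically on $X^\perp$.
\end{enumerate}
Indeed, (i) holds off the zeros of a discriminant. If $P$ is an irreducible factor of $\chi$, then on the irreducible hypersurface $\{P=0\} \subset \Cn \times \bc$ the ranks of $(\act_X-t)^k$ are constant off a subvariety of dimension less than $n$. If $P$ is variable, the function $t\|X\|^{-2}$ is non-constant on this hypersurface, so its critical points also lie in such a subvariety. Removing the projections of these subvarieties to $\Cn$ gives (ii) and, by the homogeneity of $\mu$, (iii). The real generic vectors form an open dense subset of $\Rn$.

The next identity is a first-order perturbation formula. Its case $k=1$ is \cite[Lemma~2]{NR2}.

\begin{lemma}\label{l:chain}
Let $X$ be generic and let $\mathbf{Y}=(Y_1,\dots,Y_k)$ be a Jordan chain of $\act_X$ with eigenvalue $\mu(X)$. Then for all $T \in \Cn$,
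\begin{equation}\label{eq:dmu}
2\<\act_{\mathbf{Y}}X,T\>=k\,\<Y_1,Y_k\>\,d\mu(T).
\end{equation}
\end{lemma}
\begin{proof}
Put $N=\act_X-\mu(X)$, viewed as a function of $X$. By (ii), $Y_k$ extends to a local holomorphic section $Y$ of $\ker N^k$. Differentiate the identity $\<N^kY,Y\>=0$ in the direction $T$. The terms containing the derivative of $Y$ vanish, since $N$ is self-adjoint and $N^kY=0$. As $N^{k-j}Y_k=Y_j$, what remains is
\[
\sum\nolimits_{j=1}^k \<(2\act_{X,T}-d\mu(T))Y_j,Y_{k+1-j}\>=0 .
\]
Now use \eqref{eq:pol} and the equalities $\<Y_j,Y_{k+1-j}\>=\<N^{k-1}Y_k,Y_k\>=\<Y_1,Y_k\>$.
\end{proof}

\begin{lemma}\label{l:null}
Let $\act$ satisfy the duality principle, let $X \in \Fn$ be generic, and let $\mu \in \bbf$ be a root at $X$ of a variable factor of $\chi$. Then the $\mu$-eigenspace of $\act_X$ is a totally isotropic subspace of $X^\perp$, and all Jordan blocks with eigenvalue $\mu$ have size at least two. In particular, for $\bbf=\bc$ every variable factor of $\chi$ is repeated.
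\end{lemma}
\begin{proof}
As $t$ is a fixed factor of $\chi$, we have $\mu \ne 0$ by (i), so the eigenspace lies in $X^\perp$. If $Y \in \Fn$ belongs to it, then duality and \eqref{eq:dmu} with $k=1$ give $\|Y\|^2d\mu(T)=0$ for all $T \perp X$. By (iii), $Y$ is null. Hence the kernel of $N=\act_X-\mu$ is contained in $(\ker N)^\perp=\operatorname{im} N$, which excludes blocks of size one.
\end{proof}

We now construct the examples. A dot denotes the standard bilinear form on $\bbf^m$, and $e_1,\dots,e_m$ is the standard basis. For $x=(x_1,x_2) \in \bbf^2$ we put $x^*=(-x_2,x_1)$.

\begin{example}\label{ex:imag}
Let $2 \le p \le q$ and $n=p+q \ge 5$. Equip $\br^p \oplus \br^p \oplus \br^{q-p}$ with the form $\|(x,y,w)\|^2=2x \cdot y+w \cdot w$, which has signature $(p,q)$. Let $D$ be a diagonal matrix whose diagonal entries $d_1,\dots,d_p$ are distinct primes, and consider two algebraic curvature tensors on the Euclidean space $\br^p$:
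\[
A(a,b)c=(Db \cdot c)Da-(Da \cdot c)Db, \qquad B(a,b)c=(b \cdot c)a-(a \cdot c)b .
\]
By the Cauchy--Schwarz inequality, $A_a$ and $B_a$ are positive semidefinite, and each of them has kernel $\{b : a \wedge b=0\}$. For $X=(x,y,w)$, and similarly $X'$ and $X''$, set
\[
\act(X,X')X''=(-B(y,y')y'',\,A(x,x')x'',\,0).
\]
The associated four-linear form is that of $A$ in the $x$-variables minus that of $B$ in the $y$-variables, so $\act$ is an algebraic curvature tensor. Its Jacobi operators $\act_XX'=(-B_yy',A_xx',0)$ are traceless, so $\act$ is Ricci-flat.

Suppose that $\act_XX'=\mu X'$ with $X,X'$ and $\mu$ real. Then
\[
A_xx' \cdot x'+B_yy' \cdot y'=\mu\, y' \cdot x'-\mu\, x' \cdot y'=0 .
\]
Both terms on the left are non-negative, so $x \wedge x'=0$ and $y \wedge y'=0$. These conditions give $\act_{X'}X=0$. Thus \emph{$\act$ satisfies the total duality principle}.

At the vector $X=(e_j,e_j,0)$ we have $\|X\|^2=2$, and the nonzero eigenvalues of $\act_X$ are the $2p-2$ distinct numbers $\pm i\sqrt{d_jd_l}$, $l \ne j$. Assume that $\chi$ has a factor $t-c\|X\|^2$ with $c \ne 0$. Then $-4c^2$ is a product of two primes which is divisible by every $d_j$, so $p=2$. But then $q>p$, and $\act_X=0$ for the non-null vectors $X=(0,0,w)$, $w \ne 0$, a contradiction. So all the nonzero eigenvalues are roots of variable factors, and $\nu(\act) \ge 2p-2$.
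\end{example}

\begin{example}\label{ex:alg}
Let $\ba=\bbf \oplus \bbf\ve$ be the algebra with $\ve^2=-\kappa$, where either $\kappa=0$, or $\kappa=1$ and $\bbf=\br$. Let $h$ be the standard $\ba$-bilinear form on $\ba^m=\bbf^{2m}$, $m \ge 2$, and let $\<X,Y\>$ be the coefficient of $\ve$ in $h(X,Y)$. For $X=x+\ve y$ with $x,y \in \bbf^m$ we have
\[
\|X\|^2=2x \cdot y, \qquad h(X,X)=s(X)+\ve\|X\|^2, \quad \text{where } s(X)=x \cdot x-\kappa\, y \cdot y.
\]
In the real case the signature is $(m,m)$. The formula
\[
\act(X,Y)Z=h(Y,Z)X-h(X,Z)Y
\]
defines an algebraic curvature tensor on $(\bbf^{2m},\ip)$. If $h(X,X)$ is invertible in $\ba$, then $\ba^m=\ba X \oplus H$, where $H$ is the $h$-orthogonal complement of $X$. The operator $\act_X$ is zero on $\ba X$ and is multiplication by $h(X,X)$ on $H$. Therefore, for such $X$ and hence for all $X$,
\[
\chi_X(t)=t^2\big((t-s(X))^2+\kappa\|X\|^4\big)^{m-1}.
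\]
Since $s(X)$ is not a multiple of $\|X\|^2$, we get $\nu(\act)=1+\kappa$.

We claim that \emph{$\act$ satisfies the duality principle}. Let $X$ be non-null and let $\act_XY=\mu Y$, where $Y \ne 0$ and $\mu \in \bbf$. Suppose first that $h(X,X)$ is invertible. If $\mu=0$, then $Y \in \ba X$ and $\act_YX=0$. If $\mu \ne 0$, then $Y \in H$ is annihilated by the nonzero element $s(X)-\mu+\ve\|X\|^2$ of $\ba$. This forces $\kappa=0$ and $Y \in \ve\ba^m$, so that $\act_Y=0$.

In the remaining case $\kappa=0$ and $s(X)=0$. Then $\mu=0$, that is, $\ve\|X\|^2Y=h(X,Y)X$. As $x \ne 0$, reduction modulo $\ve$ shows that $h(X,Y)=\ve c$ with $c \in \bbf$. It follows that $Y'=Y-c\|X\|^{-2}X$ lies in $\ve\ba^m$. We have $\act_XY'=0$ and $\act_{Y'}=0$, so $\act_YX=0$ by \eqref{eq:ker}. This proves the claim.

The tensors themselves are classical. For $\bbf=\br$ they are the curvature tensors of two symmetric spaces: the tangent bundle of the round sphere with the complete lift metric, and the complex sphere with the imaginary part of its holomorphic metric.
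\end{example}

\begin{example}\label{ex:nil}
Here we add a flat factor to a four-dimensional Osserman tensor of a known type, one having a Jordan block of size three (see \cite{GKV}). Let $W \ne 0$ be any inner product space over $\bbf$, and equip $\bbf^2 \oplus \bbf^2 \oplus W$ with the form $\|(x,y,w)\|^2=2x \cdot y+\|w\|^2$. The operators
\[
J(x,y,w)=(0,x^*,0), \qquad K(x,y,w)=(x,-y,0)
\]
are skew-adjoint. Any skew-adjoint operator $I$ defines an algebraic curvature tensor $\act^I(X,Y)Z=\<IX,Z\>IY-\<IY,Z\>IX+2\<IX,Y\>IZ$, see \cite{Gil}. For $\act=\frac16(\act^{J-K}-\act^{J+K})$ we have
\[
\act_XY=\<JX,Y\>KX+\<KX,Y\>JX .
\]
From $\|JX\|^2=\<JX,KX\>=0$ we get $\act_XJX=0$ and $\act_XKX \in \bbf JX$. Hence $\act_X^3=0$, and \emph{$\act$ is Osserman}.

Take $X=(0,e_1,w)$ with $w$ non-null. Then $X$ is non-null and $JX=0$, so $\act_X=0$. On the other hand, for $Y=(e_1,y',w')$ the vector $\act_YX=(0,e_2,0)$ is not a multiple of $X$. So \emph{the duality principle fails}. We can choose $w'$ so that $Y \perp X$, and then $y'$ so that $Y$ is non-null.
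\end{example}

\begin{proof}[Proof of Theorem~\ref{t:sign}]
If $p \le 1$, then $X^\perp$ is definite for all $X$ in a nonempty open set. So every tensor is semisimple, and both implications hold by \cite[Theorem~2]{NR2}. Let $p \ge 2$. If $n \ge 5$, the two implications are disproved by Examples~\ref{ex:imag} and~\ref{ex:nil}, the latter with $W$ of signature $(p-2,q-2)$. In signature $(2,2)$, the implication in (a) is disproved by Example~\ref{ex:alg}, and the one in (b) is the result of \cite{A}; it also follows from Theorem~\ref{t:complex}(b) by complexification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound} and of the Corollary]
Choose a generic $X \in \Rn$ with $\|X\|^2<0$, so that $X^\perp$ has signature $(p-1,q)$. The variable factors have $\nu(\act)$ distinct roots at $X$, all nonzero. Let them consist of $r$ real numbers and $s$ conjugate pairs. To each real root and each pair there corresponds a real generalised eigenspace of $\act_X$, and these $r+s$ subspaces of $X^\perp$ are non-degenerate and mutually orthogonal. None of them is definite: for a real root this follows from Lemma~\ref{l:null}, and for a pair from the fact that a self-adjoint operator on a definite space has real spectrum. Hence $r+s \le p-1$, and $\nu(\act)=r+2s \le 2p-2$.

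For $p=1$, equality holds trivially. It is attained by Example~\ref{ex:alg} with $\kappa=1$ if $p=q=2$, and by Example~\ref{ex:imag} in all the other cases.

To prove the Corollary, assume that $\nu=\nu(\act)>0$. Near a generic vector, let $\la_1\|X\|^2,\dots,\la_\nu\|X\|^2$ be the roots of the variable factors, with multiplicities $m_1,\dots,m_\nu$ in $\chi$. As $\nu \le 2p-2$, the sums $\sum_i m_i\la_i^j$ are constant for $1 \le j \le \nu$, so $\sum_i m_i\la_i^{j-1}d\la_i=0$. The $\la_i$ are distinct, so this Vandermonde system gives $d\la_i=0$, contrary to (iii).
\end{proof}

Two more lemmas are needed for the complex dimension five. We begin with an observation. For a null vector $X \ne 0$, the generalised $0$-eigenspace of $\act_X$ is non-degenerate and contains $X$, so its dimension is at least two. Hence for $n \ge 3$,
\begin{equation}\label{eq:div}
\|X\|^2 \text{ divides the coefficient of } t \text{ in } \chi_X(t).
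\end{equation}
As $\|X\|^2$ is irreducible, it follows that $\chi_X(t)/t$ cannot be a power of a variable factor of degree one in $t$.

\begin{lemma}\label{l:flat}
Let $\act$ satisfy the duality principle on $(\Cn,\ip)$. If $\act_Z=c\act^1_Z$ for some non-null $Z$ and some $c \in \bc$, then $\act$ is Osserman.
\end{lemma}
\begin{proof}
We may assume that $c=0$. By duality, $\act_YZ=0$ for all $Y$. Then $\act_{X,Z}=0$ by \eqref{eq:pol}, so $\act_{X+aZ}=\act_X$ for all $X$ and $a$. Suppose that $\act_XY=\mu Y$ with $\mu \ne 0$ and $Y \ne 0$; then $X \notin \bc Z$. For all but finitely many $a$ the vector $X+aZ$ is non-null, and by duality $\act_YX=\act_Y(X+aZ)$ is a multiple of $X+aZ$. Therefore $\act_YX=0$. Now choose $a$ such that $Y+aZ$ is non-null. Since $\act_{Y+aZ}X=0$, duality gives $0=\act_X(Y+aZ)=\mu Y$, a contradiction. So all the Jacobi operators are nilpotent.
\end{proof}

\begin{lemma}\label{l:plane}
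Suppose that a tensor $\act$ on $(\bc^5,\ip)$ satisfies the duality principle and is not Osserman. Then, after adding a multiple of $\act^1$ to $\act$, there are a totally isotropic two-dimensional subspace $L$ and a quadratic form $\tau$, not a multiple of $\|\cdot\|^2$, such that
\begin{equation}\label{eq:L}
\act_Y=0 \quad \text{and} \quad \act_XY=\tau(X)Y \qquad \text{for all } Y \in L, \ X \perp Y .
\end{equation}
\end{lemma}
\begin{proof}
Let $P$ be a variable factor of $\chi$. The polynomial $\chi_X(t)/t$ has degree four in $t$. By Lemma~\ref{l:null} and \eqref{eq:div}, the multiplicity of $P$ is two or three, and
\[
P=t-s(X) \quad \text{or} \quad P=t^2-s(X)t+\|X\|^2r(X),
\]
with quadratic forms $s$ and $r$. By Lemma~\ref{l:null} again, at a generic $X$ each root of $P$ has a single Jordan block, and its eigenspace is a null line in $X^\perp$.

For $\la \in \bc$, put $\Phi=\la\|\cdot\|^2-s$ in the first case and $\Phi=\la^2\|\cdot\|^2-\la s+r$ in the second. A non-null $X$ lies on the cone $S=\{\Phi=0\}$ exactly when $\la\|X\|^2$ is a root of $P$ at $X$. Fix $\la$ such that $\Phi$ is non-degenerate, $S$ contains a generic vector, and $\la$ is not a critical value of the sectional curvature $\<\act_XY,Y\>/\<\act^1_XY,Y\>$, viewed as a regular function on the variety of non-degenerate planes. Each condition excludes only finitely many $\la$. For the second this holds because $t\|X\|^{-2}$ is non-constant on $\{P=0\}$, and for the third by generic smoothness \cite[III.10.7]{H}. As $S$ is irreducible, generic vectors are dense in it.

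Let $\cQ=\act-\la\act^1$. Call a plane $\Span(X,Y)$ \emph{singular} if $\cQ_XY=\cQ_YX=0$. By \eqref{eq:pol}, this does not depend on the basis. At a singular plane the function $\<\cQ_XY,Y\>$ vanishes together with its differential, so by the choice of $\la$ all singular planes are degenerate.

For a generic $X \in S$ we have $\ker\cQ_X=\Span(X,Y)$, where $Y$ is null and $Y \perp X$. By duality, this plane $\sigma_X$ is singular, and it is clearly the only singular plane containing $X$. Moreover, $\la\|X+aY\|^2$ is an eigenvalue of $\act_{X+aY}$ for all $a$, and for small $a$ it is a root of $P$, by (i). Hence $\sigma_X \subset S$.

We use the classical description of lines on the smooth quadric $\bp S \subset \bp^4$. This quadric is the Lagrangian Grassmannian of a symplectic space $\bc^4$. Its lines correspond to points $[v] \in \bp^3$, the line of $[v]$ consisting of the Lagrangian planes which contain $v$. Two lines meet exactly when the corresponding vectors are symplectically orthogonal, so each projective plane in $\bp^3$ parametrises the lines meeting a given one. The singular planes contained in $S$ form a closed subvariety $\Sigma \subset \bp^3$, and we have shown that a general Lagrangian line of $\bp^3$ meets $\Sigma$ in exactly one point. The group $\mathrm{Sp}(4,\bc)$ is transitive on $\bp^3$, so by Kleiman's theorem \cite[III.10.8]{H} a general Lagrangian line misses any given curve and meets any given reduced surface transversally. It follows that $\Sigma$ contains a surface of degree one. Therefore there is a plane $L \subset S$ such that every plane in $S$ which intersects $L$ nontrivially is singular.

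Let $Y \in L \setminus \{0\}$, and let $T_Y$ be the hyperplane $\Phi$-orthogonal to $Y$. The irreducible cone $S \cap T_Y$ is the union of the planes in $S$ through $Y$, and it spans $T_Y$. So $T_Y \subset \ker\cQ_Y$. If $Y$ were non-null, the three-dimensional subspace $T_Y \cap Y^\perp$ of the non-degenerate four-dimensional space $Y^\perp$ would contain a non-null vector $X$. By duality, $\Span(X,Y)$ would then be a non-degenerate singular plane. Hence $L$ is totally isotropic.

The pairs $(X,[Y])$ with $[Y] \in \bp L$ and $X \in S \cap T_Y$ form an irreducible variety which projects onto $S$. If $X$ is generic, then $\Span(X,Y)=\sigma_X$, and the only null line in $\sigma_X$ is orthogonal to $X$. So $\<X,Y\>=0$ on a dense subset of this variety, and thus on all of it. This shows that $T_Y=Y^\perp$. Consequently $\act_Y$ vanishes on $Y^\perp$, which means that $\act_Y=c\act^1_Y$ for some $c \in \bc$. Furthermore, the quadratic map $X \mapsto \cQ_XY$ on $Y^\perp$ vanishes on $S \cap Y^\perp$, so it is $\Phi(X)$ times a constant vector. This vector is orthogonal to $Y^\perp$, because $\<\cQ_XY,X\>=0$. Hence $\cQ_XY=\gamma\Phi(X)Y$ for all $X \perp Y$ and some $\gamma \in \bc$.

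The numbers $c$ and $\gamma$ are regular functions of $[Y] \in \bp L$, and so they are constant. Every $X$ is orthogonal to some nonzero $Y \in L$. So if $\gamma$ were zero, $t-\la\|X\|^2$ would be a factor of $\chi$ having a common root with $P$ at generic vectors of $S$, contrary to (i). Also, $\Phi$ is not a multiple of $\|\cdot\|^2$, since $S$ contains non-null vectors. Thus the tensor $\act-c\act^1$ and the form $\tau=(\la-c)\|\cdot\|^2+\gamma\Phi$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
(a) For even $n \ge 4$, take Example~\ref{ex:alg} with $\kappa=0$. For $n \le 3$, Lemma~\ref{l:null} and \eqref{eq:div} leave no room for a variable factor.

Let $n=5$, and suppose that $\act$ satisfies the duality principle but is not Osserman. We may assume \eqref{eq:L}. Choose coordinates $X=(x,y,w) \in \bc^2 \oplus \bc^2 \oplus \bc$ with $\|X\|^2=2x \cdot y+w^2$ and $L=\{(0,y,0)\}$. Put $E=(0,0,1)$, so that $L^\perp=L \oplus \bc E$.

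We first compute $\chi$. By \eqref{eq:L}, the polynomial $\<\act_XY,E\>$ on $\bc^5 \times L$ vanishes on the irreducible quadric $\<X,Y\>=0$, so it equals $-\<X,Y\>\alpha(X)$ for a linear form $\alpha$. Also $\<\act_XY,Y\>=\<\act_YX,X\>=0$ for $Y \in L$. Put $\rho(X)=\<\act_EX,X\>+2w\alpha(X)$. For $Z \in aE+L$ and $u=\<X,Z\>$ we obtain
\begin{equation}\label{eq:ZZ}
\<\act_ZX,X\>=\<\act_XZ,Z\>=a^2\rho(X)-2au\,\alpha(X).
\end{equation}
Let $X$ be non-null with $x \ne 0$, and let $Y$ span $L \cap X^\perp$. The operator $\act_X$ preserves the flag $\bc Y \subset Y^\perp \cap X^\perp \subset X^\perp$. It acts as $\tau(X)$ on $\bc Y$ and, being self-adjoint, on the last quotient. The orthogonal projection to $X^\perp$ identifies $L^\perp/\bc Y$ with the middle quotient. In the coordinates $(a,u)$ on that quotient, the squared norm is $a^2-u^2\|X\|^{-2}$ and the quadratic form of $\act_X$ is \eqref{eq:ZZ}. Therefore
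\begin{equation}\label{eq:chi5}
\chi_X(t)=t\,(t-\tau(X))^2\,\big(t^2-\rho(X)t+\|X\|^2\alpha(X)^2\big).
\end{equation}

We next show that $\alpha=0$. Otherwise the last factor of \eqref{eq:chi5} is not a square. Since all variable factors of $\chi$ are repeated, it must then be divisible by some $t-c\|X\|^2$. This gives $c\rho=c^2\|\cdot\|^2+\alpha^2$; in particular, $c \ne 0$. For $Z \in E+L$, equation \eqref{eq:ZZ} becomes
\[
\<(\act_Z-c\act^1_Z)X,X\>=c^{-1}\big(\alpha(X)-c\<X,Z\>\big)^2 .
\]
Taking $X=Z$, we see that $\alpha$ equals $c$ on $E+L$. Hence $\alpha=c\<\cdot,Z\>$ for some $Z \in E+L$. For this unit vector $\act_Z=c\act^1_Z$, which contradicts Lemma~\ref{l:flat}.

So $\alpha=0$, and by \eqref{eq:ZZ}, $\act_Z=\|Z\|^2\act_E$ for all $Z \in L^\perp$. Since $\act_ZZ=0$, the operator $\act_E$ vanishes on $L^\perp$. Identifying $L$ with $\bc^2$, we can write $\act_EX=Mx \in L$, where $M$ is a symmetric $2 \times 2$ matrix. By Lemma~\ref{l:flat}, $M \ne 0$. Thus $t-\rho(X)=t-Mx \cdot x$ is a variable factor of \eqref{eq:chi5}. It must be repeated, so $\tau(X)=Mx \cdot x$.

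For $Z \in L^\perp$, the vector $\act_XZ-\tau(X)Z+\<X,Z\>Mx$ is orthogonal to $X$, and by \eqref{eq:ZZ} it is orthogonal to $L^\perp$, that is, it lies in $L$. Hence
\begin{equation}\label{eq:theta}
\act_XZ=\tau(X)Z-\<X,Z\>Mx+\theta(X,Z)\,x^*, \qquad Z \in L^\perp,
\end{equation}
where $x^*$ is viewed as a vector of $L$. Here $\theta$ is a polynomial, as $x_1$ and $x_2$ are coprime, and so it is a bilinear form on $\bc^5 \times L^\perp$. By \eqref{eq:L}, there is a constant $\delta$ such that $\theta(X,Y)=\delta\<X,Y\>$ for $Y \in L$. Differentiating \eqref{eq:theta} with respect to $X$ in the direction $Z$ and using $2\act_{X,Z}Z=-\act_ZX=-\|Z\|^2Mx$, we get $\theta(Z,Z)=0$. As $\theta$ vanishes on $L^\perp \times L$, it therefore vanishes on $L^\perp \times L^\perp$. So $\theta(X,Z)$ depends only on $x$ and $Z$, and we write it as $\theta(x,Z)$.

The duality principle now implies that
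\begin{equation}\label{eq:no}
\theta(x,Z)\,x^* \notin \bc Mx \qquad \text{whenever } Mx \ne 0 \text{ and } Z \in E+L .
\end{equation}
Indeed, otherwise we could choose $w$ so that the last two terms of \eqref{eq:theta} cancel, and then choose $y$ so that $X=(x,y,w)$ is non-null. Then $Z$ would be an eigenvector of $\act_X$, although $\act_ZX=Mx \in L \setminus \{0\}$ is not a multiple of $X$.

If $M$ is invertible, any $x \ne 0$ with $Mx \cdot x=0$ violates \eqref{eq:no}. So $M$ has rank one, and we may suppose the coordinates chosen so that $Mx=(x_1,0)$. By \eqref{eq:no}, $\theta(x,E)+\delta\, x \cdot y' \ne 0$ for all $y' \in \bc^2$ and all $x$ with $x_1 \ne 0$. Hence $\delta=0$ and $\theta(x,E)=\beta x_1$ with $\beta \ne 0$.

Put $X_i=(e_i,0,0)$ for $i=1,2$, and consider $X=X_2+Z$, where $Z=(0,y,w)$. By \eqref{eq:theta}, $\act_X$ vanishes on the hyperplane $L^\perp \oplus \bc X$, which is complementary to $\bc X_1$. So $\act_X=0$ as soon as $\<\act_XX_1,X_1\>=0$. Again by \eqref{eq:theta}, $\act_{X_1}Z=(0,(y_2+\beta w)e_2,w)$. Therefore, with the constant $b=\<\act_{X_1}X_2,X_2\>$,
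\[
\<\act_XX_1,X_1\>=\<\act_{X_1}X,X\>=b+2y_2+2\beta w+w^2=\|X\|^2+2\beta w+b .
\]
Choose $w$ with $2\beta w+b \ne 0$, and then $y_2$ such that this expression vanishes. We obtain a non-null $X$ with $\act_X=0$. This contradicts Lemma~\ref{l:flat} and proves (a).

(b) For $n \ge 5$, take Example~\ref{ex:nil}. An Osserman tensor is Einstein, so for $n \le 3$ it is a multiple of $\act^1$. For $n=4$ we use the standard self-duality argument (see \cite{GKV} for the real case). The curvature operator of an Einstein tensor preserves the splitting $\Lambda^2\bc^4=\Lambda^+ \oplus \Lambda^-$. Let $A_\pm$ be its restrictions and $\pi_\pm$ the projections. If $\|X\|^2=1$, the maps $\phi_\pm\colon X^\perp \to \Lambda^\pm$, $Y \mapsto \sqrt2\,\pi_\pm(X \wedge Y)$, are isometries, and on $X^\perp$ we have
\[
2\act_X=\phi_+^{-1}A_+\phi_+ +\phi_-^{-1}A_-\phi_- .
\]
Put $\psi_X=\phi_+\phi_-^{-1}$. As $\tr\act_X^2$ is constant, so is $\tr(A_+\psi_XA_-\psi_X^{-1})$. A subgroup of $\mathrm{SO}(4,\bc)$ acts trivially on $\Lambda^-$ and as the whole of $\mathrm{SO}(3,\bc)$ on $\Lambda^+$, and for its elements $g$ we have $\psi_{gX}=g\psi_X$. Traceless symmetric operators on $\Lambda^+$ form a nontrivial irreducible $\mathrm{SO}(3,\bc)$-module, so $A_+$ or $A_-$ must be scalar. Then the Jordan form of $\act_X$ is the same for all unit $X$. Thus $\act$ is Jordan-Osserman, and it satisfies the duality principle by \cite[Theorem~1]{NR2}.
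\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
Let $\act$ be Osserman, and let $U$ be the set of generic vectors of $\Fn$. Every eigenvalue has the form $\mu=c\|X\|^2$, so for $X \in U$ the right-hand side of \eqref{eq:dmu} vanishes for all $T \perp X$. Hence $\act_{\mathbf{Y}}X$ is a multiple of $X$.

Conversely, given $U$, choose a generic $X \in U$. Let $\mu$ be any eigenvalue of $\act_X$, and let $k$ be the largest size of its Jordan blocks. Put $N=\act_X-\mu$. The generalised eigenspace of $\mu$ is non-degenerate and $N^{k-1}$ is a nonzero self-adjoint operator on it, so it contains a vector $Y$ with $\<N^{k-1}Y,Y\> \ne 0$. The vectors $Y_j=N^{k-j}Y$ form a Jordan chain with $\<Y_1,Y_k\> \ne 0$. By \eqref{eq:dmu}, $d\mu$ vanishes on $X^\perp$, so by (iii), $\mu$ is not a root of a variable factor. As $\mu$ was arbitrary, $\nu(\act)=0$.
\end{proof}

\end{document}
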